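# A delayed-correlation learning rule for stochastic neural networks with no spurious attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The delayed-correlations matching (DCM) rule of Saglietti et al. stores extensively many patterns in a stochastic recurrent network, and in simulations it creates few spurious attractors. We give a related local rule and prove that it creates none. A fully visible network of $N$ binary neurons with pairwise couplings learns $\alpha N$ random patterns from arbitrarily weak external fields. From every initial state, its Glauber dynamics then reaches a stored pattern in $O(N)$ sweeps and stays close to it for a time exponential in $N$. This holds for every $\alpha<1/2$ with synchronous updates and for every $\alpha<1$ with asynchronous updates. The spurious states are destabilized by one strongly imprinted default pattern, which leaves recall from randomly corrupted cues intact.

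## Introduction

Associative memory is commonly modelled as the relaxation of a noisy recurrent network towards a stored pattern of activity [1]. This picture requires that every pattern be an attractor, and that nothing else be one. The first requirement has long been accessible to proof [2]. The second fails in the Hopfield model, whose mixture and spin-glass states trap the dynamics [3]. Gayrard [4] constructed families of mixture states rigorously, also for dense and exponential Hopfield models.

The usual remedy is to change the couplings. Unlearning [5], the projection rule [6, 7] and the dreaming networks that interpolate between the Hebb and projection rules [8] all reduce the role of spurious states. The evidence comes from simulations and from equilibrium phase diagrams [7–9]. An equilibrium calculation does not exclude traps of negligible Gibbs weight. Recent work on capacities and basins [10, 11] does not exclude them either.

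Saglietti, Gerace, Ingrosso, Baldassi and Zecchina [12] approached the problem through local plasticity. Their DCM rule compares time-delayed correlations recorded at two intensities of a finite stimulus. They showed numerically that it stores an extensive number of patterns. At small loads, runs from $10^4$ random states of a 400-neuron network met very few spurious attractors.

Here we prove that a delayed-correlation rule can remove spurious attractors completely, over all $2^N$ initial states. To our knowledge this is the first such theorem for a fully visible pairwise network of binary neurons at extensive load. One ingredient, an extra pattern of large weight, was proposed by Marzban and Viswanathan [13] in a mean-field study of the weighted Hebb rule. We combine it with projection couplings and show that it then destabilizes every unwanted state, including those of glassy type.

The **Results** section defines the rule, states the two theorems and explains the mechanism. The **Appendices** contain the proofs.

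## Results

### The model

The state of the network is $s\in\{-1,+1\}^N$. The couplings satisfy $J_{ii}=0$, and the local fields are $h(s)=Js$. An updated neuron takes the value $\pm1$ with probability
$$
\frac{e^{\pm h_i(s)}}{2\cosh h_i(s)}, \tag{1}
$$
so the inverse temperature is absorbed in $J$. In the *synchronous* dynamics, which is that of [12], one sweep updates all neurons independently at once. In the *asynchronous* dynamics, one sweep consists of $N$ successive updates at uniformly random sites.

The patterns $\xi^0,\xi^1,\dots,\xi^M$, with $M=\lfloor\alpha N\rfloor$, are independent and uniform on $\{-1,+1\}^N$. We call $\xi^0$ the *default pattern*. Since (1) is invariant under $s\to-s$, the reversed patterns also count as stored. Let $\Pi$ be the orthogonal projector onto the span of $\xi^1,\dots,\xi^M$. For two parameters $\lambda,K>0$, the target couplings are
$$
J^*_{ij}=\frac{\lambda}{1-\alpha}\,\Pi_{ij}+\frac KN\,\xi^0_i\xi^0_j\quad(i\ne j),\qquad J^*_{ii}=0. \tag{2}
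$$

These couplings can be learned locally. A pattern $\xi$ is presented for a window of $T$ synchronous steps, as an external field $\lambda^{\rm ext}\xi$. During learning the recurrent input is computed but does not drive the neurons. Successive states are therefore independent noisy copies of $\xi$, with mean $m_0\xi$, where $m_0=\tanh\lambda^{\rm ext}$.

Start from $W=0$ and write $u_i^t=\sum_kW_{ik}s_k^t$ for the recurrent input. In each window present a uniformly chosen pattern among $\xi^1,\dots,\xi^M$, and then apply
$$
\Delta W_{ij}=\frac1N\left(\frac{\lambda}{1-\alpha}\left\langle s_i^{t+1}s_j^{t-1}\right\rangle_t-\left\langle u_i^{t}\,s_j^{t-1}\right\rangle_t\right). \tag{3}
$$
Here $\langle\cdot\rangle_t$ is the average over the window. The rule matches a delayed correlation of the recurrent input to one of the stimulus-driven activity. The delays make the noise in the two factors of each product independent, so that it causes no bias. The entry $W_{ii}$ is an auxiliary variable of neuron $i$, used only during learning.

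The default pattern is presented last, for one window, with the comparison term switched off. The final couplings are
$$
J_{ij}=W_{ij}+\frac{K}{m_0^2N}\left\langle s_i^{t+1}s_j^t\right\rangle_t\quad(i\neq j),\qquad J_{ii}=0. \tag{4}
$$

Below, "with high probability" (w.h.p.) means with probability tending to 1 as $N\to\infty$, with all other parameters fixed. For matrices, $\|\cdot\|$ is the operator norm.

**Theorem 1.** *Fix $0<\alpha<1$ and any $\lambda,K,\lambda^{\rm ext}>0$. After $O(N\log N)$ windows of length $T=N^7$, the couplings (4) satisfy $\|J-J^*\|\le N^{-2}$ w.h.p.*

### Attractors of the trained network

Let $\rho(s,\xi)$ be the fraction of sites at which $s$ and $\xi$ differ. The *core* of a stored pattern $\xi$ is the set of states with $\rho(s,\xi)\le5/K$. Let $\mathcal C$ be the union of the cores of $\pm\xi^0,\dots,\pm\xi^M$.

**Theorem 2.** *Let $0<\alpha<1/2$ for the synchronous dynamics, or $0<\alpha<1$ for the asynchronous dynamics. There are $\vartheta,\rho_0,\lambda_0>0$, depending only on $\alpha$, with the following property. Fix $\lambda\ge\lambda_0$ and $K$ such that*
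$$
2(1-\vartheta)\lambda\le\log K\le2\lambda-50. \tag{5}
$$
*Then there are $c_*,C_*>0$ such that, w.h.p. over the patterns, statements (a) and (b) hold for every zero-diagonal $J$ with $\|J-J^*\|\le N^{-2}$.*

*(a) **Every pattern is an attractor.** Start anywhere in the core of a stored pattern $\xi$. Except with probability $e^{-c_*N}$, the state keeps $\rho(s,\xi)\le10/K$ for $e^{c_*N}$ sweeps.*

*(b) **There is no other attractor.** From every initial state, the number $\tau$ of sweeps needed to enter $\mathcal C$ satisfies*
$$
\mathbb P(\tau>kC_*N)\le N^{-k/2},\qquad k=1,2,\dots
$$

*For the same couplings we also have:*

*(c) **Cues are corrected.** Let $\mu\ge1$. Let the initial state be within distance $\rho_0$ of $\xi^\mu$, and let it be chosen independently of $\xi^0$, possibly as a function of $\xi^1,\dots,\xi^M$. Then w.h.p. the state enters the core of $\xi^\mu$ within $\lceil K\rceil$ sweeps.*

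Statements (a) and (b) together list all long-lived states. Any set disjoint from the cores is left in $O(N)$ sweeps, whether it consists of mixtures, glassy states or cycles. The retrieval error $10/K$ can be made arbitrarily small by increasing $\lambda$, while the radius $\rho_0$ stays fixed.

#### Why the spurious states disappear

Define the *gain* of a state by
$$
g(s)=\frac1N\sum_i\operatorname{sech}^2h_i(s).
$$
Heuristically, one update multiplies a small fluctuation of the overlap with $\xi^0$ by $Kg(s)$. At a pattern $\xi^\mu$ with $\mu\geq1$, the fields have modulus close to $\lambda$. Then $Kg\approx4Ke^{-2\lambda}\ll1$, and the fluctuation dies out.

If the mean modulus of the fields is below about $(1-\vartheta)\lambda$, then $Kg$ exceeds 1 and the fluctuation grows. A lasting state must therefore have fields almost as large as those of a pattern. With projection couplings, this forces it to lie near the span of the patterns. The only binary vectors near that span are close to the patterns themselves.

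The proof makes this argument uniform over all states, without a mean-field description of the dynamics. It derives a second-order inequality that any long-lived distribution must satisfy, and shows that the inequality fails outside $\mathcal C$.

#### Comparison with the plain projection rule

The default pattern costs nothing in rapid recall from cues that are independent of it. Appendix E proves the following. If the network without the default term performs a retrieval w.h.p. in a bounded number of sweeps, then so does the network (2). This covers the randomly corrupted cues used to measure basins in [12].

Errors deliberately aligned with $\xi^0$ are more harmful. Against them we guarantee only the radius $5/K$ of statement (a).

## Discussion

Compared with [12], numerical evidence that spurious attractors are rare at small load is replaced by a proof that they are absent. The range of loads reaches $1/2$ for the same dynamics. For asynchronous updates it reaches 1, the full capacity of the projection rule. The stimuli can have any positive intensity.

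The theorems concern the rule (3)–(4), and not the original DCM rule. Our rule needs the recurrent drive to be suppressed during learning, and its limiting couplings are symmetric. We do not treat Dale's principle, correlated patterns, hidden units or one-shot learning. The result is asymptotic, with large constants and long learning windows, and we report no simulations. An uninformative initial state is sent to some stored pattern, presumably the default one in most cases, and not necessarily to the nearest.

Several ingredients have precedents. For noiseless stimuli, (3) reduces to the local delta rule for projection couplings [14], and its analysis is that of the randomized Kaczmarz method [15]. Patterns of large weight were studied in [13, 16]. The use of distributions with small Dirichlet form follows the locally stationary distributions of [17], and the second-moment identity in Appendix D is in the style of [18]. Lemma 2 is an approximate version of Odlyzko's theorem on binary vectors in a random span [19]. Its proof uses the method of [20] and an argument of Friedgut–Kalai–Naor type [21].

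We expect, but have not proved, that the time $O(N)$ in (b) can be reduced to $O(\log N)$. It also remains open whether spurious attractors can be removed for $1<\alpha<2$.

## Appendix A: Geometry of the patterns

For vectors in $\mathbb R^N$ we write $\bar v=N^{-1}\sum_iv_i$, $(v,w)=N^{-1}\sum_iv_iw_i$ and $\|v\|^2=(v,v)$. The ordinary Euclidean norm is $|v|$. The constants $c,C$ depend only on $\alpha$, while $c',C'$ may also depend on $\lambda$ and $K$. Their values may change from line to line.

Let $X$ be the $N\times M$ matrix with columns $\xi^1,\dots,\xi^M$, and put $\Pi^\perp=I-\Pi$. Besides classical inequalities, we use two published results.

* For an $n\times M$ matrix of independent uniform signs with $n\ge M$, the smallest singular value is at most $\epsilon(\sqrt n-\sqrt{M-1})$ with probability at most $(C\epsilon)^{n-M+1}+e^{-cn}$. The largest exceeds $C\sqrt n$ with probability at most $e^{-cn}$ [20].
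* If $z$ has independent, centred, unit-variance coordinates of bounded subgaussian norm, then $\mathbb P(|z^TAz-\operatorname{tr}A|>\epsilon)\le2\exp[-c\min(\epsilon^2/\|A\|_F^2,\ \epsilon/\|A\|)]$ [22].

**Lemma 1.** *For each fixed $\rho\in(0,1]$, w.h.p. every set $S$ of at most $\rho N$ sites satisfies $\|(\Pi-\alpha I)_{SS}\|\le C\rho^{1/3}$, with $C$ independent of $\rho$. In particular, $\max_i|\Pi_{ii}-\alpha|\to0$ in probability.*

*Proof.* It suffices to treat $\rho$ below a small constant. Let $X_S$ consist of the rows in $S$, and put $A_S=(X_{S^c}^TX_{S^c})^{-1}$. By the singular value bound and a union bound, w.h.p. $\|A_S\|\le C/N$ for all the sets $S$ considered. The Woodbury identity gives
$$
\Pi_{SS}=Y(I+Y)^{-1},\qquad Y=X_SA_SX_S^T.
$$
Condition on $X_{S^c}$. For a Euclidean unit vector $z$, the quadratic form bound applied to $X_S^Tz$ shows that $|z^TYz-\operatorname{tr}A_S|\le\rho^{1/3}$, except with probability $2e^{-c\rho^{2/3}N}$. There are at most $(9e/\rho)^{\rho N}$ pairs consisting of a set $S$ and a point in a $1/4$-net of its unit sphere. Hence, for small $\rho$, w.h.p. $\|Y-(\operatorname{tr}A_S)I\|\le2\rho^{1/3}$ for all $S$.

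The matrix $A_S-A_\emptyset$ has rank at most $|S|$ and norm at most $C/N$, so its trace is $O(\rho)$. Thus $\|\Pi_{SS}-\gamma I\|\le C\rho^{1/3}$, where $\gamma=\operatorname{tr}A_\emptyset/(1+\operatorname{tr}A_\emptyset)$ does not depend on $S$. Averaging over singletons and using $\operatorname{tr}\Pi=M$ gives $|\gamma-\alpha|\le C\rho^{1/3}$. ∎

**Lemma 2.** *For each $\rho>0$ there is $\delta>0$ such that, w.h.p., every binary $s$ with $\|\Pi^\perp s\|\le\delta$ is within distance $\rho$ of some $\pm\xi^\mu$ with $\mu\ge1$.*

*Proof.* W.h.p. $c|v|\le\|Xv\|\le C|v|$ for all $v\in\mathbb R^M$. Fix a small $\epsilon$ and take $\delta\le\epsilon$. Take a $\delta$-net of the ball of radius $1/c$ in $\mathbb R^M$, with at most $(C/\delta)^{\alpha N}$ points. For every $s$ as in the statement, some net point $v$ has $\|Xv-s\|\le C\delta$. Split $v=w+w'$, where $w$ keeps the coordinates of modulus greater than $\delta$. Let $\phi(z)=\big||z|-1\big|$, and let $r$ be a uniform sign vector in $\mathbb R^M$.

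Suppose $|w'|\ge\epsilon$. By the Berry–Esseen theorem, $r\cdot v$ falls in any given interval of length $\delta$ with probability at most $C\delta/\epsilon$. Hence $\mathbb E\exp[-\phi(r\cdot v)^2/\delta^2]\le C\delta/\epsilon$. The rows of $X$ are independent, so Markov's inequality gives
$$
\mathbb P\big(\|\phi(Xv)\|\le C\delta\big)\le(C\delta/\epsilon)^N.
$$
Since $\alpha<1$, the union bound over the net tends to zero when $\delta$ is small enough. We may therefore assume $|w'|<\epsilon$, and then $\|Xw-s\|\le C\epsilon$.

The vector $w$ has at most $k=\lceil C/\delta^2\rceil$ nonzero coordinates. By Hoeffding's inequality, w.h.p. the empirical law of the rows of any $k$ columns of $X$ is within $o(1)$ of the uniform law. So $Z=r\cdot w$ satisfies $\mathbb E\phi(Z)^2\le C\epsilon^2$, and consequently $\mathbb E|Z^2-1|\le C\epsilon$.

For a polynomial $F$ of degree two in independent signs, Bonami's and Hölder's inequalities give $\mathbb EF^2\le81(\mathbb E|F|)^2$. Therefore
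$$
(|w|^2-1)^2+2\Big(|w|^4-\sum_\mu w_\mu^4\Big)=\mathbb E(Z^2-1)^2\le C\epsilon^2.
$$
Both terms on the left are nonnegative, so $w$ is within $C\epsilon$ of a signed coordinate vector. Thus $\|s\mp\xi^\mu\|\le C\epsilon$ for some $\mu$. Choose $\epsilon$ so that $C^2\epsilon^2\le4\rho$. ∎

## Appendix B: Stability of the patterns

In Appendices B–D we change variables by $s_i\to\xi_i^0s_i$, so that $\xi^0=\mathbf 1$. The other patterns remain independent and uniform, and w.h.p. $\max_{\mu\ge1}|\bar\xi^\mu|=o(1)$. The constants are chosen in this order: $\rho_0$ small, with $(2\rho_0)^{1/6}\le1/8$; then $\vartheta\le1/10$ small; then $\lambda$ large; finally $N$ large.

Write $J=\lambda B+K\mathbf 1\mathbf 1^T/N$. Then
$$
h_i(s)=\lambda(Bs)_i+y(s),\qquad y(s)=K\bar s.
$$
By Lemma 1,
$$
\|B-B_0\|=o(1),\qquad B_0=\frac{\Pi-\alpha I}{1-\alpha}=I-\frac{\Pi^\perp}{1-\alpha}.
$$
In particular $\|B\|\le a:=2/(1-\alpha)$. Apply Lemma 1 to finitely many dyadic values of $\rho$. For all $\rho\in[1/K,1]$, every block of $B$ with at most $\lceil\rho N\rceil$ rows and columns then has norm at most $C\rho^{1/3}$. It follows that $|J_{ij}|\le1/2$. We need two further consequences, valid in the same range of $\rho$.

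First, if $p,q\in[0,1]^N$ and $\bar p,\bar q\le\rho$, then
$$
|(p,Bq)|\le C\rho^{4/3},\qquad \frac1N\sum_{ij}p_iB_{ij}^2q_j\le C\rho^{5/3}. \tag{6}
$$
For indicators of sets of size at most $\lceil\rho N\rceil$, this follows from the block bound. General $p$ and $q$ are convex combinations of such indicators.

Second, let $\xi=\pm\xi^\mu$ with $\mu\ge1$, and let $\rho(s,\xi)\le\rho$. Then
$$
|h_i(s)-\lambda\xi_i-y(s)|\le\lambda\rho^{1/6}\quad\text{except on a fraction }C\rho^{4/3}\text{ of the sites}. \tag{7}
$$
Indeed, $B_0\xi=\xi$, so $w=Bs-\xi$ differs from $B(s-\xi)$ by $o(1)$ in norm. By the block bound, the $\lceil\rho N\rceil$ largest values of $w_i^2$ sum to at most $C\rho^{5/3}N$. At most $C\rho^{4/3}N$ of them exceed $\rho^{1/3}$. For small $\rho$ this is fewer than $\rho N$, so no other site exceeds that threshold. For larger $\rho$ the claim is trivial. We call the sites that satisfy (7) *regular*.

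Put $m_i(s)=\tanh h_i(s)$. An update of site $i$ disagrees with $\xi_i$ with probability
$$
b_i(s)=\tfrac12\big(1-\xi_im_i(s)\big)\le e^{-2\xi_ih_i(s)}.
$$

**Lemma 3.** *Let $\xi=\pm\xi^\mu$ with $\mu\geq1$. If $\rho(s,\xi)\le\rho$, $4/K\le\rho\le2\rho_0$ and $|y(s)|\le21$, then $\bar b(s)\le\rho/4$.*

*Proof.* By (7), $\bar b\le\exp[42-2\lambda(1-\rho^{1/6})]+C\rho^{4/3}$. The second term is at most $\rho/8$ by the choice of $\rho_0$. If $\lambda\rho^{1/6}\le1$, the first term is at most $e^{44-2\lambda}\le\rho/8$, by (5). Otherwise $\rho>\lambda^{-6}$, and the first term is at most $e^{42-7\lambda/4}\le\rho/8$. ∎

Near the default pattern we use a different estimate. If $y=y(s)>0$, then $h_i\ge y/2$ except on a fraction $(2a\lambda/y)^2$ of the sites. Hence
$$
\bar m(s)\ge1-8a^2\lambda^2/y^2-2e^{-y}. \tag{8}
$$

*Proof of Theorem 2(a).* Suppose $\rho(s,\xi)\le10/K$. If $\xi=\pm\xi^\mu$ with $\mu\ge1$, then $|y(s)|\le21$, and Lemma 3 gives $\bar b\le5/(2K)$. If $\xi=\pm\mathbf 1$, then $|y(s)|\ge K/2$, and (8) gives the same bound.

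In the synchronous dynamics, Hoeffding's inequality puts the next state in the core, except with probability $e^{-c'N}$.

In the asynchronous dynamics, the number $n$ of errors changes by at most one per update, with mean change $\bar b-n/N$. This is at most $-5/(2K)$ while $5/K\le n/N\le10/K$, so $e^{n/K}$ is a supermartingale in that band. Each excursion from the core therefore crosses the band with probability at most $e^{-c'N}$.

A union bound over time finishes both cases. ∎

## Appendix C: Instability outside the cores

In this appendix $J=J^*$, which is symmetric. Put $d_i(s)=1-m_i(s)^2$, so that $g(s)=\bar d(s)$. For two states $s,s'$ define
$$
p_i(s'|s)=\tfrac12\big(1-s_i'm_i(s)\big)\ \ge\ d_i(s)/4.
$$
With $\delta=K^{-2}$, we say that $s'$ is *typical* for $s$ if
$$
|\bar s'-\bar m(s)|\le\delta,\qquad|2\bar p(s'|s)-g(s)|\le\delta. \tag{9}
$$
A pair is *balanced* if each state is typical for the other.

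For a function $F$ on the cube, let $D_iF$ be half the difference between its values at $s_i=+1$ and at $s_i=-1$. Define
$$
\Phi(s)=\sum_i\big(s_i-m_i(s)\big),\qquad\Gamma(s'|s)=\frac2N\sum_ip_i(s'|s)\,D_i\Phi(s').
$$
For $|z|\le1$ we have $\tanh(h+z)-\tanh h=(z+O(z^2))\operatorname{sech}^2h$, uniformly in $h$. Hence
$$
D_i\Phi(s')=1-Kg(s')-\lambda\big(Bd(s')\big)_i+O\Big(\sum_jJ_{ij}^2d_j(s')\Big). \tag{10}
$$
In particular, for all states,
$$
\sum_i(D_i\Phi)^2\le C'N,\qquad|\Gamma|\le C'. \tag{11}
$$

**Lemma 4.** *Let $s,s'\notin\mathcal C$ form a balanced pair. Suppose that $\alpha<1/2$ or that $s=s'$. Then $\Gamma(s'|s)\le-1/(4K)$.*

*Proof.* Let $g_-$ and $g_+$ be the smaller and the larger of $g(s)$ and $g(s')$.

*Step 1: sufficient conditions.* Suppose $Kg_-\ge2$. Then $g(s)/4\le\bar p(s'|s)\le g_+$. Insert (10) in the definition of $\Gamma$. Use (6) with $\rho=g_+$, together with $J_{ij}^2\le2\lambda^2B_{ij}^2+2K^2/N^2$. This gives
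$$
\Gamma(s'|s)\le-\tfrac14Kg_-g_++C\lambda^2g_+^{4/3}+o(1).
$$
If $C\lambda^2g_+^{1/3}\le Kg_-/8$, the right side is at most $-1/(2K)+o(1)$. The lemma therefore holds in each of the two cases
$$
\text{(i)}\ \ Kg_-\ge\lambda^3,\qquad\qquad\text{(ii)}\ \ Kg_-\ge2\ \text{ and }\ g_+\le\lambda^{-7}.
$$
We assume that (i) fails and prove (ii). These conditions are symmetric in the two states, so we may assume $g(s)=g_-$.

*Step 2: both overlaps with $\xi^0$ are small.* Suppose $y(s)\ge4a\lambda$. By (8) and (9), $\bar s'\ge1/3$, so $y(s')\ge K/3$. Applying (8) and (9) again gives $\bar s\ge1-2/K$, which contradicts $s\notin\mathcal C$. The same argument applies to $s'$ and to negative values. Hence $|y(s)|,|y(s')|<4a\lambda$.

*Step 3: both states are near one pattern.* Let $h=h(s)$, so that $\|h\|\le5a\lambda$. Since $\operatorname{sech}^2z\ge e^{-2|z|}$, Jensen's inequality gives
$$
\frac1N\sum_i|h_i|\ge-\tfrac12\log g(s)\ge(1-\vartheta)\lambda-\tfrac32\log\lambda.
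$$
Wherever $s_i'h_i<0$ we have $p_i(s'|s)\ge1/2$. By (9), such sites form a fraction at most $2\lambda^3/K$. The Cauchy–Schwarz inequality then gives $(s',h)\ge N^{-1}\sum_i|h_i|-1$. On the other hand,
$$
(s',h)=\lambda(s',Bs)+y(s)y(s')/K,
$$
and the last term has modulus at most 1. It follows that $(s',B_0s)\ge1-2\vartheta$.

With $v=\Pi^\perp s$ and $v'=\Pi^\perp s'$, we have the identity
$$
1-(s',B_0s)=\tfrac12\|\Pi(s-s')\|^2+\frac{1-2\alpha}{4(1-\alpha)}\|v-v'\|^2+\frac{\|v+v'\|^2}{4(1-\alpha)}.
$$
Under either hypothesis of the lemma, this yields $\|s-s'\|^2+\|v\|^2\le C\vartheta$. Choose $\vartheta$ small according to Lemma 2. Then both states are within distance $\rho_0$ of the same $\xi=\pm\xi^\mu$, with $\mu\ge1$.

*Step 4: both gains are small.* Let $R=\max\{\rho(s,\xi),\rho(s',\xi),1/K\}\le\rho_0$, and apply (7) with $\rho=R$. Write $\bar b(s)=b_++b_-$, where $b_\pm$ is the contribution of the sites with $\xi_i=\pm1$.

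If $y(s)\ge0$, then $b_+\le e^{-7\lambda/4}+CR^{4/3}$. If $y(s)<0$, the same bound holds for $b_-$. Moreover,
$$
2(b_--b_+)=\bar m(s)-\bar\xi,
$$
and this has modulus at most $4a\lambda/K+\delta+o(1)$, by (9) and Step 2. Since $K\ge e^{9\lambda/5}$,
$$
\bar b(s)\le3e^{-7\lambda/4}+CR^{4/3}. \tag{12}
$$
At a site where $s_i'\ne\xi_i$ we have $p_i(s'|s)+b_i(s)=1$. Also $d_i=4b_i(1-b_i)$, so $g\le4\bar b$. Therefore
$$
\rho(s',\xi)\le\tfrac12\big(g(s)+\delta\big)+\bar b(s)\le3\bar b(s)+\delta. \tag{13}
$$
Equations (12) and (13) also hold with $s$ and $s'$ exchanged. Thus $R\le10e^{-7\lambda/4}+CR^{4/3}$, and for small $\rho_0$ this implies $R\le20e^{-7\lambda/4}$. Consequently
$$
CR^{4/3}\le1/K,\qquad\lambda R^{1/6}\le1,\qquad\bar b(s),\,\bar b(s')\le4e^{-7\lambda/4},
$$
where the first inequality uses $K\le e^{2\lambda}$. In particular $g_+\le\lambda^{-7}$.

*Step 5: $Kg_-\ge2$.* Suppose $|y(s)|>\lambda-1$. Then $\xi_ih_i<2$ at every regular site where $\xi_i$ and $y(s)$ have opposite signs. These are nearly half of all sites, which contradicts the bound on $\bar b(s)$.

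So $|y(s)|\le\lambda-1$, and every regular site has $\xi_ih_i\ge0$, hence $b_i\le d_i/2$. This gives $\bar b(s)\le g(s)/2+1/K$. If $Kg(s)<2$, the first inequality in (13) yields $\rho(s',\xi)\le4/K$, which contradicts $s'\notin\mathcal C$. Thus (ii) holds. ∎

## Appendix D: The time to reach a core

We first take $J=J^*$. Let $Q$ be the transition matrix of one synchronous sweep, or of one asynchronous update. It is reversible with respect to $\pi(s)\propto\prod_i\cosh h_i(s)$ in the first case [23], and with respect to $\pi(s)\propto e^{s^TJs/2}$ in the second. In both cases $\min\pi\ge e^{-C'N}$.

Let $r$ be the Perron eigenvalue of $Q$ restricted to the complement of $\mathcal C$. Let $f\ge0$ be a corresponding eigenfunction, extended by zero on $\mathcal C$ and normalized by $\sum\pi f^2=1$. By the spectral theorem, from any initial state,
$$
\mathbb P(\text{no visit to }\mathcal C\text{ in }t\text{ steps})\le r^t/\sqrt{\min\pi}. \tag{14}
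$$
We show that $1-r\ge c'$ in the synchronous case, and that $1-r\ge c'/N$ in the asynchronous case. Both arguments use the fact that $F-s_iD_iF$ does not depend on $s_i$.

### Synchronous updates

Put $\eta=1-r$. Let $\mathbb E$ denote expectation under the pair law $\pi(s)f(s)^2Q(s,s')$. Let $\mathbb E^*$ denote expectation under its image when $s$ and $s'$ are exchanged. By reversibility this image is $\pi(s)Q(s,s')f(s')^2$.

We have $\sum_{s,s'}\pi(s)Q(s,s')(f(s)-f(s'))^2=2\eta$. The Cauchy–Schwarz inequality therefore gives
$$
|\mathbb EF-\mathbb E^*F|\le3\sqrt\eta\,\sup|F| \tag{15}
$$
for every function $F$ of the pair.

Under $\mathbb E$, we have $s\notin\mathcal C$, and $s'$ is typical for $s$ with probability $1-o(1)$, by Chebyshev's inequality. By (15), the pair is balanced and lies outside $\mathcal C$ with probability at least $1-3\sqrt\eta-o(1)$. Define
$$
Z_1=\frac1{\sqrt N}\sum_i\big(s_i'-m_i(s)\big),\qquad Z_2=\frac1{\sqrt N}\sum_i\big(s_i-m_i(s')\big).
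$$
Their sum is $Z=(\Phi(s)+\Phi(s'))/\sqrt N$. Since $\mathbb EZ_1^2\le1$, (15) shows that $|Z|\le6$ with probability at least $7/9-3\sqrt\eta$.

Given $s$, the spins $s_i'$ are independent with means $m_i(s)$. Hence
$$
\mathbb E\big[(s_i'-m_i(s))F\big]=\mathbb E\big[2p_i(s'|s)\,D_iF\big],
$$
where $D_i$ acts on $s'$. Take $F=\tanh Z$, expand to first order and use (11). Summing over $i$ gives
$$
\mathbb E[Z_1\tanh Z]=\mathbb E\big[\operatorname{sech}^2(Z)\,\Gamma(s'|s)\big]+o(1).
$$
We may assume $\eta\le1/600$. With probability at least $1/2$, Lemma 4 then applies and $|Z|\le6$. Therefore
$$
\mathbb E[Z_1\tanh Z]\le-\frac{\operatorname{sech}^26}{8K}+C'\sqrt\eta+o(1). \tag{16}
$$

For a lower bound, let $[z]$ be $z$ truncated to $[-L,L]$. Replacing $Z_1$ by $[Z_1]$ changes the left side of (16) by at most $1/L$. By (15), $\mathbb E([Z_1]\tanh Z)$ and $\mathbb E([Z_2]\tanh Z)$ differ by at most $3L\sqrt\eta$. Their sum is nonnegative, because truncation is odd and nondecreasing, so that $([Z_1]+[Z_2])Z\ge0$. With $L=\eta^{-1/4}$ we obtain
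$$
\mathbb E[Z_1\tanh Z]\ge-3\eta^{1/4}.
$$
Together with (16), this forces $\eta\ge c'$.

### Asynchronous updates

Put $\eta=N(1-r)=\sum_i\mathbb E_\pi\operatorname{Var}_if$, where $\operatorname{Var}_i$ is the variance under $\pi$ given all spins except $s_i$. We may assume $\eta\le1$. Let $\mathbb E$ now denote expectation under $f^2\pi$.

Condition on the spins other than $s_i$. Let $q_\pm$ be the conditional probabilities of $s_i=\pm1$ under $\pi$, and let $f_\pm$ be the corresponding values of $f$. The conditional $\pi$-mean of $f^2(s_i-m_i)$ is $2q_+q_-(f_+^2-f_-^2)$. Its modulus is at most
$$
2(\operatorname{Var}_if)^{1/2}\,(q_+f_+^2+q_-f_-^2)^{1/2}.
$$
Hence, if each $\psi_i$ does not depend on $s_i$,
$$
\Big|\mathbb E\sum_i(s_i-m_i)\psi_i\Big|\le2\sqrt\eta\,\Big(\mathbb E\sum_i\psi_i^2\Big)^{1/2}. \tag{17}
$$

For $k=0,1$ let $\Phi_k=\sum_i(s_i-m_i)m_i^k$. Since $J_{ii}=0$, we may apply (17) with $\psi_i=m_i^k(\Phi_k-s_iD_i\Phi_k)$. This gives
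$$
\mathbb E\Phi_k^2\le\mathbb E\sum_i2p_i(s|s)\,m_i^kD_i\Phi_k+2\sqrt\eta\,\Big(2N\,\mathbb E\Phi_k^2+2\,\mathbb E\sum_i(D_i\Phi_k)^2\Big)^{1/2}. \tag{18}
$$
We have $|D_i\Phi_k|\le C(1+\sum_j|J_{ij}|)\le C'\sqrt N$ and $|\Phi_k|\le2N$. So (18) gives $\mathbb E\Phi_k^2\le C'N^{3/2}$.

Now $\Phi_0/N=\bar s-\bar m$ and $\Phi_1/N=g-2\bar p(s|s)$. Thus $s$ is typical for itself with probability $1-o(1)$. Since $s\notin\mathcal C$, Lemma 4 and (11) give
$$
\mathbb E\,\Gamma(s|s)\le-\frac1{4K}+o(1).
$$

Return to (18) with $k=0$, where $\Phi_0=\Phi$. By (11) and the inequality $2\sqrt{xz}\le x+z$, its last term is at most $\mathbb E\Phi^2+2\eta N+o(N)$. Cancelling $\mathbb E\Phi^2$ leaves
$$
0\le\mathbb E\,\Gamma(s|s)+2\eta+o(1).
$$
Hence $\eta\ge1/(9K)$ for large $N$.

### Proof of Theorem 2(b)

By (14), there is an integer $C_*$ such that the network $J^*$ avoids $\mathcal C$ for $C_*N$ sweeps with probability at most $e^{-N}$, from any initial state.

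The relative entropy between the laws (1) with fields $h$ and $h'$ is at most $(h-h')^2/2$. If $\|J-J^*\|\le N^{-2}$, the path laws of the two networks over $C_*N$ sweeps therefore have relative entropy $O(N^{-2})$. By Pinsker's inequality their total variation distance is $O(1/N)$. This proves the bound for $k=1$, and the Markov property gives it for every $k$. ∎

## Appendix E: Recall from a cue

Let $J^0$ be the matrix (2) without the default term. The estimates of Appendix B apply to it with $y=0$. Lemma 3 gives $\bar b\le\rho/4$ whenever the distance $\rho$ to $\xi^\mu$ lies in $[5/K,2\rho_0]$.

In the synchronous dynamics, Hoeffding's inequality shows that the distance at least halves at each step until the core is reached, except with probability $e^{-c'N}$. In the asynchronous dynamics, the number of errors has drift at most $-3/K$ per update in this band. The supermartingale of Appendix B prevents an upward exit, and Azuma's inequality gives entry into the core within $\lceil K\rceil$ sweeps. So the network $J^0$ performs the retrieval w.h.p.

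To transfer this to $J^*$, fix $\xi^1,\dots,\xi^M$ and the cue, and keep $\xi^0$ random. Let $\mathbb P$ and $\mathbb P_0$ be the joint laws of $\xi^0$ and the trajectory, for $J^*$ and for $J^0$ respectively. Let $H_t$ be the relative entropy of $\mathbb P$ with respect to $\mathbb P_0$ up to step $t$. Then $H_0=0$.

Put $x_t=(\xi^0,s^t)$. Under $\mathbb P_0$ the trajectory is independent of $\xi^0$, so $\mathbb E_0e^{Nx_t^2/4}\le\sqrt2$. The variational inequality for relative entropy gives
$$
N\,\mathbb Ex_t^2\le4H_t+2.
$$
The fields of the two networks differ by at most $K(|x_t|+1/N)$. Each updated site therefore adds at most $K^2(4H_t+3)/N$ to the relative entropy. So $4H_t+3$ grows by a factor at most $e^{4K^2}$ per sweep, and $H_t\le C'$ over any fixed number of sweeps.

For any event $E$ determined during that time,
$$
\mathbb P(E)\le\frac{C'+\log2}{\log(1/\mathbb P_0(E))}.
$$
Thus a failure probability that tends to zero for $J^0$ also tends to zero for $J^*$. The total variation bound of Appendix D extends this to $J$. This proves Theorem 2(c), and the comparison stated in the Results. ∎

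## Appendix F: Convergence of the learning rule

In this appendix $C'$ may also depend on $\lambda^{\rm ext}$. Put $\ell=\lambda/(1-\alpha)$ and $E=W-\ell\Pi$. The update (3) is the average of $T$ matrices
$$
\frac1N(\ell s^{t+1}-Ws^t)(s^{t-1})^T.
$$
Condition on $W$ and on the presented pattern $\xi$. Each matrix has mean $-m_0^2E\xi\xi^T/N$ and Frobenius norm at most $2\ell+\|E\|_F$. Matrices at least three steps apart are independent. One window therefore maps $E$ to
$$
E\big(I-m_0^2\,\xi\xi^T/N\big)+Z,\qquad\mathbb EZ=0,\qquad\mathbb E\|Z\|_F^2\le\frac{5(2\ell+\|E\|_F)^2}{T}.
$$

The first term leaves $E\Pi^\perp$ unchanged, and it lowers $\|E\Pi\|_F^2$ by $(2m_0^2-m_0^4)|E\xi|^2/N$. On the event that the smallest singular value of $X$ is at least $c\sqrt N$, the average of $|E\xi^\mu|^2$ over $\mu$ is at least $c\|E\Pi\|_F^2$.

Let $e_n$ and $e_n^\perp$ be the expectations of $\|E\Pi\|_F^2$ and $\|E\Pi^\perp\|_F^2$ after $n$ windows. Then
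$$
e_{n+1}\le(1-cm_0^2/N)\,e_n+\nu_n,\qquad e_{n+1}^\perp\le e_n^\perp+\nu_n,\qquad\nu_n\le\frac{C'(1+e_n+e_n^\perp)}{T}.
$$
Initially $e_0=\ell^2M$ and $e_0^\perp=0$. Take $T=N^7$ and $n=\lceil6N\log N/(cm_0^2)\rceil$. By induction $e_k+e_k^\perp\le C'N$ for all $k\le n$, so $\nu_k\le C'N^{-6}$. It follows that
$$
e_n+e_n^\perp=O(N^{-5}\log N).
$$

The matrix formed by the second term of (4), diagonal included, has mean $K\xi^0(\xi^0)^T/N$. Its mean square deviation in Frobenius norm is at most $3K^2/(m_0^4T)$. Deleting the diagonal does not increase the Frobenius norm. Markov's inequality now gives $\|J-J^*\|\le\|J-J^*\|_F\le N^{-2}$ w.h.p., which proves Theorem 1. ∎
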